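# Branching within branching: existence and failure of Heyde–Seneta norming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Gröttrup proved that the number of parasites in their branching-within-branching model grows like its mean if and only if a $Z\log Z$ condition holds and a drift parameter $\chi$ is negative. We study the remaining cases. If $\chi<0$, an almost sure Heyde–Seneta norming exists under a logarithmic moment condition on the conditional means alone. This condition cannot be removed: we construct a process with $\chi<0$ that has no norming, even for convergence in law. If $\chi=0$, a logarithmic second moment gives a norming with correction $n^{-1/2}$. If $\chi>0$, there is no norming in probability. In all cases, both parasites and contaminated cells have a deterministic order of growth.

## 1 Introduction

We consider the *branching-within-branching process* (BwBP) of Alsmeyer and Gröttrup [2, 3]. Cells form a Galton–Watson tree $\mathbb T$ with generations $\mathbb T_n$, offspring variable $N$ and mean $\nu<\infty$. When a cell has $k$ daughters, each of its parasites independently sends offspring into them according to a copy of a vector $(X^{(1,k)},\dots,X^{(k,k)})$ with means $\mu_{j,k}$. Different cells act independently.

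Let $Z_{\mathsf v}$ be the number of parasites in the cell $\mathsf v$, and put
$$\mathcal Z_n=\sum_{\mathsf v\in\mathbb T_n}Z_{\mathsf v},\qquad \mathcal T_n^*=\#\{\mathsf v\in\mathbb T_n:Z_{\mathsf v}>0\}.$$
Under $\mathbb P_z$ the process starts from one cell with $z$ parasites, and $\mathbb P=\mathbb P_1$. We write $\mathcal F_n$ for the history up to generation $n$, $\mathsf v|k$ for the ancestor of $\mathsf v$ in generation $k$, $\mathsf{Surv}$ for the event that the parasites survive, and $\mathbb P^*=\mathbb P(\,\cdot\mid\mathsf{Surv})$. With $\gamma=\mathbb E\mathcal Z_1$, the sequence $W_n=\gamma^{-n}\mathcal Z_n$ is a martingale.

We adopt the standing assumptions of [2, 3], which exclude degenerate cases. They are used only through
$$\gamma<\infty,\qquad \mathbb P(\mathsf{Surv})>0,\qquad \mathcal T_n^*\to\infty\quad\mathbb P^*\text{-a.s.},\tag{1.1}$$
see [2, Theorem 3.2]. In particular $\gamma>1$. Define
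$$A=\mathbb E(\mathcal Z_1\mid N)=\sum_{j\le N}\mu_{j,N},\qquad \chi=\mathbb E\sum_{j\le N}\frac{\mu_{j,N}}\gamma\log\frac{\mu_{j,N}}\gamma\in(-\infty,\infty].$$

The Kesten–Stigum theorem [3, Theorem 2.5] says that $\lim W_n$ is nonzero with positive probability if and only if $\chi<0$ and $\mathbb E\mathcal Z_1\log^+\mathcal Z_1<\infty$. Under $\chi<0$ alone, [3, Theorem 2.6] gives $W_n^{1/n}\to1$ on $\mathsf{Surv}$, but no norming.

It is natural to expect a norming whenever $\chi<0$. Seneta [11] and Heyde [9] found one for Galton–Watson processes, and Biggins and Kyprianou [7] found one, in probability, for branching random walks. Recent Kesten–Stigum theorems for infinitely many types [4, 6] concern normalization by the mean under $L\log L$ conditions. We prove the expected statement under a condition on $A$ and disprove it in general.

## 2 Main results

A *norming* (almost sure, in probability, or in law) is a sequence of constants $c_n>0$ such that $\mathcal Z_n/c_n$ converges in that sense to a finite limit which is not a.s. zero.

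### 2.1 The order of growth

The first result needs no assumption beyond (1.1).

**Theorem 2.1.** *Let $Y_n$ be either $\mathcal Z_n$ or $\mathcal T_n^*$. Fix $\rho\in(1-\mathbb P(\mathsf{Surv}),1)$ and define $s_n$ by $\mathbb Ee^{-s_nY_n}=\rho$. Then $\log(s_nY_n)$ is tight under $\mathbb P^*$. If $Y_n/c_n$ converges in law to a finite $Y$ with $\mathbb P(Y>0)>0$, then $\log(s_nc_n)$ is bounded and $\mathbb P(Y>0)=\mathbb P(\mathsf{Surv})$.*

### 2.2 Normings of $(\mathcal Z_n)_{n\ge0}$

**Theorem 2.2.** *If $\chi<0$ and $\mathbb EA\log^+A<\infty$, there are constants with $c_{n+1}/c_n\to\gamma$ such that $\mathcal Z_n/c_n$ converges a.s. to a finite limit, which is a.s. positive on $\mathsf{Surv}$.*

These hypotheses involve the parasite offspring only through their means. The moment condition is automatic for bounded $N$, and by Jensen's inequality it follows from $\mathbb E\mathcal Z_1\log^+\mathcal Z_1<\infty$. For constant $N$, as in Bansaye's model [5], $\mathcal Z_n$ is a Galton–Watson process and the conclusion is classical.

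The next two results treat the other values of $\chi$.

**Theorem 2.3.** *If $\chi=0$ and $\mathbb E\mathcal Z_1(\log^+\mathcal Z_1)^2<\infty$, then $\sqrt n\,W_n$ converges in probability to a finite limit, which is a.s. positive on $\mathsf{Surv}$.*

**Theorem 2.4.** *If a norming in probability exists, then $c_{n+1}/c_n\to\gamma$ and $\chi\le0$.*

Thus, under the moment condition of Theorem 2.3, a norming in probability exists if and only if $\chi\le0$. The last result shows that the Heyde–Seneta theorem does not extend to all BwBPs with $\chi<0$.

**Theorem 2.5.** *There is a BwBP with $N\ge2$, $\mathbb P(\mathsf{Surv})=1$ and all $\mu_{j,k}$ equal to one integer $m$, so that $\chi=-\log\nu<0$, which has no norming in law.*

In this example $\mathbb E(\mathcal Z_n\mid\mathbb T)=m^n\#\mathbb T_n$ does have an almost sure norming. The example has very heavy tails. We do not determine how far the moment conditions of Theorems 2.2 and 2.3 can be relaxed.

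Several tools come from earlier work. Normalization by Laplace transforms and multiplicative martingales are from [11, 9, 7]. The perpetuity bound in Section 3 adapts the size-biasing argument of Lyons [10]. The proof of Theorem 2.1 is in the spirit of Dekking and Host [8], and Theorem 2.3 is deduced from the theorem of Aïdékon and Shi [1].

## 3 Quenched Laplace transforms

In this section $\chi<0$ and $\mathbb EA\log^+A<\infty$. For $s>0$ put
$$\eta_n=1-\mathbb E(e^{-s\mathcal Z_n}\mid\mathbb T),\qquad a_n=\mathbb E\eta_n .$$
Given $\mathbb T$, different parasites of a generation have independent progenies. Hence $\mathbb E_ze^{-s\mathcal Z_n}=\mathbb E(1-\eta_n)^z$ and
$$\eta_{n+1}=\Psi_N(\eta_n^{(1)},\dots,\eta_n^{(N)}),\qquad \Psi_k(u)=1-\mathbb E\prod_{j\le k}(1-u_j)^{X^{(j,k)}},$$
where the $\eta_n^{(j)}$ are iid copies of $\eta_n$, independent of $N$. Write
$$\Psi_k(u)=\sum_{j\le k}u_j\,\omega_{j,k}(u),\qquad \omega_{j,k}(u)=\int_0^1\partial_j\Psi_k(tu)\,dt.$$
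Each $\omega_{j,k}$ is nonnegative, nonincreasing in every coordinate, and increases to $\mu_{j,k}$ as $u\downarrow0$. In particular $a_{n+1}\le\gamma a_n$.

**Lemma 3.1.** *There are $\delta\in(0,1)$, $\gamma'\in(1,\gamma)$ and a continuous nondecreasing $\varepsilon:[0,\infty)\to[0,1]$ with $\varepsilon(0)=0$, all independent of $s$ and $n$, such that $a_0,\dots,a_n\le\delta$ implies*
$$a_{n+1}/a_n\ge\gamma(1-\varepsilon(a_n))\ge\gamma',\qquad \mathbb E(1-e^{-z\eta_n})\ge(1-\varepsilon(za_n))\,za_n\quad(z>0).$$

*Proof.* Put $T_j=\mu_{j,N}/\gamma'$ and define the law of $T^*$ by
$$\mathbb P(T^*>t)=\min\Big\{1,\ \mathbb E\sum_{j\le N}T_j\mathbf 1_{\{T_j>t\}}\Big\}.$$
Then $\mathbb E\log^+T^*<\infty$, and monotone convergence gives $\mathbb E\log T^*\downarrow\chi$ as $\gamma'\uparrow\gamma$. Fix $\gamma'$ and $c>0$ with $\mathbb E\log T^*<-2c$.

Let $\widehat Y_i$ have the size-biased law of $\eta_i/a_i$. We claim that, for a function $\varrho(t)\downarrow0$ independent of $s$ and $n$,
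$$a_{i+1}\ge\gamma'a_i\text{ for all }i<n\quad\Longrightarrow\quad\mathbb P(\widehat Y_n>t)\le\varrho(t).\tag{3.1}$$

Fix $i<n$ and put
$$Y_j=\frac{\eta_i^{(j)}}{a_i},\qquad R_j=\sum_{l\ne j}T_lY_l,\qquad \omega_j=\frac{a_i}{a_{i+1}}\,\omega_{j,N}(\eta_i^{(1)},\dots,\eta_i^{(N)})\le T_j.$$
Then $\eta_{i+1}/a_{i+1}=\sum_l\omega_lY_l\le T_jY_j+R_j$ for each $j$. Let $\bar\omega_j\le T_j$ be the conditional mean of $\omega_jY_j$ given $N$ and $(Y_l)_{l\ne j}$. Given these variables, $\omega_j$ is nonincreasing in $Y_j$. Apply Chebyshev's association inequality under the size-biased law of $Y_j$. For nondecreasing $f\ge0$ this gives
$$\mathbb Ef(\widehat Y_{i+1})\le\mathbb E\sum_j\omega_jY_j\,f(T_jY_j+R_j)\le\mathbb E\sum_j\bar\omega_j\,f(T_j\widehat Y_i+R_j),$$
where $\widehat Y_i$ is independent of the other variables.

Since $\mathbb E\sum_j\bar\omega_j=1$, the measure $\mathbb E\sum_j\bar\omega_j\delta_{(T_j,R_j)}$ is the law of a pair $(T,R)$. So $\widehat Y_{i+1}$ is stochastically dominated by $T\widehat Y_i+R$. As $\bar\omega_j\le T_j$, the variable $T$ is stochastically dominated by $T^*$, and Markov's inequality given $N$ yields
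$$\mathbb P(R>t)\le h(t):=\mathbb E[A\min(1,A/t)].$$

By iteration, $\widehat Y_n$ is dominated by $\sum_{l=0}^nT^{[1]}\cdots T^{[l]}R^{[l+1]}$, where the pairs $(T^{[l]},R^{[l]})$, $l\le n$, are independent and obey these bounds, and $R^{[n+1]}=1$. With iid copies $T_l^*$ of $T^*$ and $t\ge1$,
$$\mathbb P\Big(\widehat Y_n>\frac{t^2}{1-e^{-c}}\Big)\le\mathbb P\Big(\sup_le^{2cl}T_1^*\cdots T_l^*>t\Big)+\sum_{l\ge0}h(te^{cl}).$$
Both terms vanish as $t\to\infty$, by the strong law and by $\mathbb EA\log^+A<\infty$. This proves (3.1).

Under the hypothesis of (3.1), take $t=a_n^{-1/2}$ and restrict to the event that all $\eta_n^{(j)}\le ta_n$. Then
$$\frac{a_{n+1}}{a_n}\ge(1-\varrho(t))\,\mathbb E\sum_{j\le N}(1-1/t)^{N-1}\omega_{j,N}(1/t,\dots,1/t).$$
The right side depends only on $t$ and tends to $\gamma$ as $t\to\infty$. Next take $t=(za_n)^{-1/2}$. The inequality $1-e^{-x}\ge x(1-x)$ on the event $\{\eta_n\le ta_n\}$ gives
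$$\mathbb E(1-e^{-z\eta_n})\ge za_n\,(1-\varrho(t)-1/t).$$
Choose $\varepsilon$ to cover both estimates, and then $\delta$ with $\gamma(1-\varepsilon(\delta))\ge\gamma'$. The hypothesis of (3.1) now follows by induction from $a_0,\dots,a_n\le\delta$. ∎

## 4 A process without a norming

### Construction

Let $m$ be a large integer. For $k\ge0$ put
$$d_k=100^km,\quad w_k=\frac{10^{-k}}m,\quad \lambda_k=\frac{10^k}{2\log2},\quad M_k=m^{-1.1\lambda_k},\quad \epsilon_k=m^{-2d_k}.$$

Every cell has two *regular* daughters, into each of which every parasite sends exactly $m$ offspring. The cell also has at most one *batch* of further daughters. A batch of type $(\omega,K,B,\epsilon)$ occurs with probability $\omega/K$ and consists of $K$ daughters. Into each of them, independently, every parasite sends a copy of $S(1)$ offspring, where
$$S(z)=\mathrm{Poi}(\epsilon mz)+B\cdot\mathrm{Poi}\big((1-\epsilon)mz/B\big)$$
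with independent Poisson variables. For each $k\ge1$ there are two types *of order $k$*:
$$\text{the gate }(w_k,K_k,m^{b_k},0)\qquad\text{and}\qquad\text{the leak }(\pi_k,2k-1,m^{b_k},\epsilon_k).$$

The parameters are determined by integers $0=b_0<n_0<b_1<n_1<\cdots$. Put $K_0=\kappa_0=1$ and
$$\nu_k=2+\sum_{i=1}^k(w_i+\pi_i),\qquad \kappa_{n+1}=\nu_k\kappa_n\quad(b_k\le n<b_{k+1}),\qquad L_k=(2b_k+4)d_k,$$
$$K_k=2\lceil\kappa_{b_k}m^{d_k}\rceil,\qquad \pi_k=\frac{M_k}{\epsilon_k(b_k-n_{k-1})}\qquad(k\ge1).$$
Given $b_k$, choose $n_k$ so large that
$$K_kL_k\,m^{b_k+L_k+3d_{k+1}+2}\,(2/3)^{n_k}\le1.\tag{4.1}$$
Then choose $b_{k+1}$ so large that $\pi_{k+1}\le w_{k+1}/m$ and
$$\pi_{k+1}+1/K_{k+1}\le2^{-k-3}\,n_k^{-1}(3m)^{-n_k}m^{-L_k}.\tag{4.2}$$

The batch sizes are distinct, so $N$ determines the type and this defines a BwBP. All its means equal $m$. Moreover $\nu=\lim\nu_k\le2+1/m$, $\gamma=m\nu$ and $\mathcal T_n^*\ge2^n$.

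The following picture motivates the construction but is not used in the proofs. The gate of order $k$ favors parasites in less loaded cells, but it only distinguishes loads above about $m^{n-d_k}$. The leak of order $k$ creates a small population below this threshold. If the gate of order $k+1$ makes that population dominant, the gate of order $k$ loses its influence. Otherwise it keeps its influence. The effect near the root therefore depends on the parity of the number of orders passed.

### One-step estimates

Define $s_n$ by $\mathbb Ee^{-s_n\mathcal Z_n}=1/2$, and let $\xi_n(s)=-\log\mathbb E(e^{-s\mathcal Z_n}\mid\mathbb T)$. Fix $I\ge1$. For real $z\ge0$ and $0\le n\le n_I$ put
$$U_n(z)=\mathbb E\big[1-\exp(-z\,\xi_{n_I-n}(s_{n_I}))\big].$$
Then $U_0(1)=1/2$. Each $U_n$ is increasing and concave with $U_n(0)=0$, and $U_n(z)/z$ is nonincreasing and convex.

**Lemma 4.1.** *Let $n<n_I$, $z>0$, $k\ge0$ and $u=U_{n+1}(mz)$.*

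*(a) $U_n(z)\le U_{n+1}(\gamma z)$ and $U_n(z)\ge2u-u^2$.*

*(b) The bound $U_n(z)\ge(1-3K_ku-m^{b_k-1}/z)(\nu_ku+\ell)$ holds with $\ell=0$. If $\epsilon_{k+1}mz\ge1$ and $(2k+1)u\le1$, it holds with $\ell=\frac14\pi_{k+1}U_{n+1}(\epsilon_{k+1}mz)$.*

*(c) Let $n<n_k$ and $z\ge m^{-L_k}$. Then $(1-\frac1{2n_k})U_n(z)$ is at most $2u$ if $k=0$. If $k\ge1$, it is at most each of*
$$(\nu_k-w_k)u+w_k\min(u,1/K_k),\tag{4.3}$$
$$\nu_{k-1}u+\pi_kU_{n+1}(\epsilon_kmz)+2w_kz\,m^{1-b_k}U_{n+1}(m^{b_k}).\tag{4.4}$$

*Proof.* We have $\xi_{i+1}=\sum_{j\le N}\psi_j(\xi_i^{(j)})$, where $\psi_j(x)=mx$ for a regular daughter and $e^{-z\psi_j(x)}=\mathbb Ee^{-xS(z)}$ for a daughter in a batch. With $v=\mathbb EU_{n+1}(S(z))$, which depends on the type, this gives
$$1-U_n(z)=(1-u)^2(1-\Sigma),\qquad \Sigma=\sum_{\text{types}}\frac\omega K\big(1-(1-v)^K\big).$$
Hence $U_n(z)\ge2u-u^2$ and
$$(1-2u)(2u+\Sigma)\le U_n(z)\le2u+\Sigma.$$

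Given the first $i$ generations of $\mathbb T$, the variable $\xi_{i+1}(s)$ is a concave nondecreasing function of the copies of $\xi_1(s)$ attached to $\mathbb T_i$. These copies have mean at most $\gamma s$. Jensen's inequality and $\xi_i(\gamma s)\le\gamma\xi_i(s)$ give $U_n(z)\le U_{n+1}(\gamma z)$, which proves (a).

By (a), $u\le\frac23U_n(z)$ whenever $U_n(z)\le1/2$. Together with concavity, (a) yields for all $n\le n_I$
$$U_n(m^{n+x})\le\tfrac12m^{x^+}(2/3)^n,\qquad U_n(z)\ge\tfrac12(3m)^{-n}\min(1,z).\tag{4.5}$$

Write $U=U_{n+1}$ and $S=S(z)$. Jensen's inequality and subadditivity give
$$v\le u,\qquad v\le U(\epsilon mz)+mz\,U(B)/B.$$
For a lower bound, apply Jensen's inequality to $U(y)/y$ under the size-biased law of $S$, whose mean is at most $mz+B$. Do the same for the first summand of $S$ alone. The results are
$$v\ge\frac{mz}{mz+B}\,u,\qquad v\ge\frac{\epsilon mz}{\epsilon mz+1}\,U(\epsilon mz).$$

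Each term of $\Sigma$ lies between $\omega v/(1+Kv)$ and $\omega\min(v,1/K)$. A type of order at most $k$ therefore contributes at least $\omega u(1-K_ku-m^{b_k-1}/z)$. Under the extra conditions in (b), the leak of order $k+1$ contributes at least $\ell$. This proves (b).

By (4.2) and (4.5), under the conditions of (c) all types of order above $k$ together contribute at most $U_n(z)/(2n_k)$. The upper bounds for the other terms give (c). ∎

### Passing one order

Define the nonincreasing functions
$$g_n(x)=\kappa_n\,m^{-x}\,U_n(m^{n+x}),\qquad x\in\mathbb R.$$
In the rest of this section $c,C>0$ are absolute constants, and $\asymp$ denotes equality up to such constants. The symbol $o(\cdot)$ refers to $m\to\infty$, uniformly in $k$, $I$ and $x$.

Fix $1\le k\le I$ and drop the index $k$ from $b,d,w,\pi,\epsilon,\lambda,K,L,M$. Put
$$a=n_{k-1},\qquad r=n_k,\qquad F=g_a,\qquad H=g_b,\qquad G=g_r.$$
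Define $\alpha,\beta,\sigma$ by
$$\nu_{k-1}=\nu_k^{1-\alpha},\qquad\nu_k-w=\nu_k^{1-\beta},\qquad\nu_k=\nu^{1-\sigma}.$$
Since $wd=2\lambda\log2$, $\sum_{i>k}w_i=w/9$ and $\pi_i\le w_i/m$, each of $\alpha d$, $\beta d$ and $9\sigma d$ equals $(1+o(1))\lambda$. Also $\alpha,\beta=o(1)$.

**Lemma 4.2.** *(a) For $-L\le x\le x'\le0$, we have $G(x)\le Cm^{\sigma(x'-x)}G(x')$.*

*(b) We have*
$$H(x)\le C\,G(x)\min\{1,(m^{d+x}G(x))^{-\beta}\}\qquad(-L\le x\le0),$$
$$H(x)\ge c\,e^{-4wd}G(x)\min\{1,(m^{d+x}G(x))^{-\alpha}\}\qquad(-3d\le x\le0).$$

*(c) For $-d\le x\le0$,*
$$c\,[H(x)+MH(x-2d)]\le F(x)\le C\Big[\sum_{j=0}^bM^jH(x-2jd)+m^{-\beta d}G(0)^{1-\beta}\Big].$$

*Proof.* (a) For $m^{r-L}\le z\le m^r$, Lemma 4.1(a),(b), (4.5) and (4.1) give
$$U_r(\nu z)\ge U_{r-1}(z/m)\ge\Big(1-\frac4{Lm^2}\Big)\nu^{1-\sigma}U_r(z).$$
Apply this $\lceil(x'-x)\log_\nu m\rceil$ times, starting from $z=m^{r+x}$. The product of the error factors is at least $1/2$. Monotonicity of $U_r(z)/z$ gives (a).

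(b) For $-L\le x\le b$ and $a\le n\le r$ put
$$u_n=U_n(m^{n+x}),\qquad y_n=K\nu_k^{r-n}u_r.$$
By (4.1) and (4.5), $y_r\le1/12$. Since $K\asymp\kappa_bm^d$, we have for $n\le b$
$$y_n\asymp\nu_k^{b-n}m^{d+x}G(x),\qquad Ku_n\asymp\nu_{k-1}^{b-n}m^{d+x}g_n(x).\tag{4.6}$$

Iterate (4.3), noting that $(1-\frac1{2r})^{-r}\le2$. This gives $Ku_n\le2y_n$ and, for $n\le t\le r$,
$$Ku_n\le4(\nu_k-w)^{t-n}(y_t+1).$$
If $y_n>1$, take the least $t$ with $y_t\le1$, so that $\nu_k^{t-n}\le\nu_ky_n$. In either case
$$Ku_n\le C\min(y_n,y_n^{1-\beta}).$$
With $n=b$, this is the upper bound for $H$. With $n=b-x$ and an integer $x\in[0,b-a]$, it also gives
$$g_{b-x}(x)\le C\,e^{\pi x}m^{-\beta(d+x)}G(0)^{1-\beta}.\tag{4.7}$$

For the lower bound let $-3d\le x\le0$. By (4.1) for $k-1$, the errors in Lemma 4.1(b) with index $k-1$ satisfy
$$\sum_{a\le n<r}\big(3K_{k-1}u_{n+1}+m^{b_{k-1}-1-n-x}\big)\le\tfrac12.\tag{4.8}$$
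Let $t\le r$ be the least $n\ge b+4d$ with $Ku_n\le1/12$. For $n\ge t$, the error in Lemma 4.1(b) with index $k$ is at most
$$\tfrac14(2/3)^{n+1-t}+m^{t-n-1-d}.$$
These errors sum to at most $3/4$. Using index $k-1$ on $[b,t)$ and index $k$ on $[t,r)$, we obtain
$$Ku_b\ge c\,\nu_{k-1}^{t-b}\,y_t=c\,y_b\,\nu_k^{-\alpha(t-b)}.$$
Either $t=b+4d$, or $1/12<Ku_{t-1}\le2y_{t-1}$. Hence $\nu_k^{t-b}\le C\nu_k^{4d}\max(1,y_b)$. Since $\nu_k^\alpha\le e^w$, the claim follows from (4.6).

(c) Let $a\le n<b$. For $-d\le x\le0$, Lemma 4.1(b) with index $k-1$ gives
$$g_n(x)\ge(1-\vartheta_n)\big[g_{n+1}(x)+c\pi\epsilon\,g_{n+1}(x-2d)\big],$$
where $\vartheta_n$ is the summand in (4.8). The extra conditions of that lemma hold by (4.1) and (4.5). With $\ell=0$, the same lemma and (4.8) give $g_{n+1}(x-2d)\ge\frac12H(x-2d)$. Since $(b-a)\pi\epsilon=M$, iteration yields the lower bound.

For $-L\le x\le0$, (4.4) gives
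$$\Big(1-\frac1{2r}\Big)g_n(x)\le g_{n+1}(x)+\pi\epsilon\,g_{n+1}(x-2d)+w\,g_{n+1}(b-n-1).$$
Iterate from $x\in[-d,0]$. All arguments stay above $-L$. Moreover $\binom{b-a}j(\pi\epsilon)^j\le M^j$ and $(1+\pi\epsilon)^{b-a}\le e$. Thus
$$F(x)\le C\sum_{j=0}^bM^jH(x-2jd)+Cw\sum_{i=0}^{b-a-1}g_{b-i}(i).$$
For large $m$ we have $\beta\log m\ge\pi+w$. So (4.7) bounds the last term by $Cm^{-\beta d}G(0)^{1-\beta}$. ∎

### The oscillation

For $0\le k\le I$ put
$$D_k=\frac1{\lambda_k}\log_m\frac{g_{n_k}(-2d_k)}{g_{n_k}(0)}.$$
On the initial interval $[0,n_0]$, Lemma 4.1(a),(c) and (4.5) give
$$g_{n_0}(0)\asymp g_0(0)=\tfrac12,\qquad g_{n_0}(-2m)\asymp g_{2m}(-2m)=(2m)^{2m}U_{2m}(1).\tag{4.9}$$

**Lemma 4.3.** *If $m$ is large, then for all $I$ and $1\le k\le I$,*
$$D_k\le0.1\ \Longrightarrow\ D_{k-1}\ge0.15,\qquad D_k\ge0.15\ \Longrightarrow\ D_{k-1}\le0.1.$$

*Proof.* Since $Mm^{2\sigma d}\le m^{-0.8\lambda}$, Lemma 4.2 at $x=0$ gives
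$$m^{-C\lambda}\min\{G(0),G(0)^{1/2}\}\le F(0)\le C\max\{G(0),G(0)^{1/2}\}.$$
Hence $|\log_mG(0)|\le2|\log_mF(0)|+C\lambda$. As $\lambda_k=10\lambda_{k-1}$, induction on $k$ from (4.9) shows $|\log_mG(0)|\le C\lambda$, with a larger absolute constant. By Lemma 4.2(a), the same kind of bound holds for $G(x)$ on $[-3d,0]$.

On this interval $G(x)^\alpha$ and $G(x)^\beta$ are therefore $m^{o(\lambda)}$. So are $e^{4wd}$ and all absolute constants. Lemma 4.2(b) becomes
$$H(x)=G(x)\,m^{-\lambda(1+x/d)^++o(\lambda)}\qquad(-3d\le x\le0).$$

In Lemma 4.2(c), the terms with $j\ge2$ sum to at most
$$CG(0)\,m^{\sigma d}\sum_{j\ge2}m^{-0.8j\lambda}\le G(0)m^{-\lambda}.$$
The last term there is $G(0)m^{-\lambda+o(\lambda)}$. Both are at most $m^{o(\lambda)}H(x)$. Consequently
$$F(x)=m^{o(\lambda)}\max\big\{G(x)m^{-\lambda(1+x/d)},\ MG(x-2d)\big\}\qquad(-d\le x\le0).$$

Put $\varphi(x)=\lambda^{-1}\log_m(F(x)/G(0))$ and $x_1=-2d_{k-1}=-d/50$. By Lemma 4.2(a), shifting the argument by $x_1$ increases $\lambda^{-1}\log_mG$ by at most $1/450+o(1)$. Hence, for some $\theta\in[0,1/450]$,
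$$\varphi(0)=\max(-1,\,D_k-1.1)+o(1),$$
$$\varphi(x_1)=\max(-0.98,\,D_k-1.1)+\theta+o(1).$$
Finally $D_{k-1}=10(\varphi(x_1)-\varphi(0))$. This is at least $0.2-o(1)$ if $D_k\le0.1$, and at most $1/45+o(1)$ if $D_k\ge0.15$. ∎

**Corollary 4.4.** *If $m$ is large, the sequence $\mathbb E\exp(-s_n\mathcal Z_{n-2m})$ does not converge.*

*Proof.* We have $U_{n_I}(z)=1-e^{-s_{n_I}z}$ and $U_{n_I}(m^{n_I})\le1/2$, so $D_I=o(1)$. By Lemma 4.3, $D_0\le0.1$ for even $I$ and $D_0\ge0.15$ for odd $I$. By (4.9), the quantity
$$(2m)^{2m}U_{2m}(1)=(2m)^{2m}\,\mathbb E\big[1-\exp(-s_{n_I}\mathcal Z_{n_I-2m})\big]$$
is at most $m^{0.11\lambda_0}$ for even $I$ and at least $m^{0.14\lambda_0}$ for odd $I$. ∎

**Lemma 4.5.** *For this process, $\mathcal Z_{n+1}/\mathcal Z_n\to\gamma$ in probability.*

*Proof.* Fix $j$ and put $Q_{n,j}=\sum_{\mathsf v\in\mathbb T_{n+j}}Z_{\mathsf v|n}\ge\mathcal Z_n\ge2^n$. Consider the progenies, after $j$ generations, of the parasites of generation $n$. Given $\mathcal F_n$, each has the law of $\mathcal Z_j$. Given $\mathcal F_n$ and $\mathbb T$, they are independent with total mean $m^jQ_{n,j}$. Truncation at $t$ gives
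$$\mathbb E\,\frac{|\mathcal Z_{n+j}-m^jQ_{n,j}|}{\mathcal Z_n}\le t\,2^{-n/2}+2\,\mathbb E[\mathcal Z_j;\mathcal Z_j>t].$$
Hence $\mathcal Z_{n+j}/(m^jQ_{n,j})\to1$ in probability as $n\to\infty$.

The ratio $Q_{n,j+1}/Q_{n,j}$ is a weighted average of iid copies of $N$. The weights are independent of these copies, and they are at most $2^{-j}$ because $N\ge2$. By truncation again, this ratio tends to $\nu$ in probability as $j\to\infty$, uniformly in $n$. Let $n\to\infty$ and then $j\to\infty$. ∎

## 5 Proofs of the main results

**Proof of Theorem 2.1.** Put $q=1-\mathbb P(\mathsf{Surv})$ and $f_k(u)=\mathbb Eu^{\mathcal T_k^*}$. By (1.1), $f_k(u)\to q$ for $0\le u<1$. With $C=\max(\gamma,\nu)$ we have $\mathbb E(Y_n\mid\mathcal F_{n-k})\le C^kY_{n-k}$. Keep one parasite in each contaminated cell of generation $k$, and then use Jensen's inequality:
$$\mathbb Ee^{-tY_n}\le f_k\big(\mathbb Ee^{-tY_{n-k}}\big)\le f_k\big(\mathbb Ee^{-tC^{-k}Y_n}\big).$$

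Let $Y'$ be a subsequential limit in law of $s_nY_n$ on $[0,\infty]$, and put $\phi(t)=\mathbb Ee^{-tY'}$. Then $\phi(1)=\rho$ and $\phi(t)\le f_k(\phi(C^{-k}t))$. Both $\phi(0+)$ and $\phi(\infty)$ therefore satisfy $u\le f_k(u)$ for all $k$. So each of them either equals $1$ or is at most $q$. Since $\phi(\infty)\le\rho\le\phi(0+)$, we get
$$\mathbb P(Y'<\infty)=1,\qquad\mathbb P(Y'=0)\le q.$$
Outside $\mathsf{Surv}$, $Y_n=0$ eventually. This proves tightness under $\mathbb P^*$.

If $s_nc_n$ tended to $\infty$ or to $0$ along a subsequence, then $Y_n/c_n$ would tend to $0$ or to $\infty$, respectively, in $\mathbb P^*$-probability. Both are excluded. So $\log(s_nc_n)$ is bounded, and $\log(Y_n/c_n)$ is tight under $\mathbb P^*$. This gives the last assertion. ∎

**Proof of Theorem 2.2.** We use the notation of Section 3. For each $r$ choose $s=s(r)$ with $\max_{i\le r}a_i=\delta$. By Lemma 3.1, $a_r=\delta$. Along a subsequence of $r$, the limits
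$$V_k(z)=\lim_r\mathbb E_z\big[1-e^{-s(r)\mathcal Z_{r-k}}\big]$$
exist for all $k,z\in\mathbb N_0$. Put $v_k=V_k(1)$, and fix $x_0>0$ with $\varepsilon(x_0)\le1/2$. Lemma 3.1 gives $v_0=\delta$, $\gamma'\le v_k/v_{k+1}\le\gamma$ and $v_k/v_{k+1}\to\gamma$. It also gives
$$(1-\varepsilon(zv_k))\,zv_k\le V_k(z)\le zv_k,\qquad V_k(z)\ge\tfrac12\min(x_0,zv_k).\tag{5.1}$$

By the branching property and bounded convergence,
$$1-V_k(z)=\mathbb E_z\prod_{\mathsf v\in\mathbb T_1}(1-V_{k+1}(Z_{\mathsf v})).$$
Thus, for each $l\ge0$,
$$\Pi_n^{(l)}=\prod_{\mathsf v\in\mathbb T_n}\big(1-V_{n+l}(Z_{\mathsf v})\big)$$
is a $[0,1]$-valued martingale with mean $1-v_l$.

By (5.1), $\Pi_n^{(l)}\le\exp(-\frac12\min(x_0,v_{n+l}\mathcal Z_n))$. Doob's inequality for $1-\Pi_n^{(l)}$ gives
$$\mathbb P\big(\sup_nv_{n+l}\mathcal Z_n>x_0\big)\le\frac{v_l}{1-e^{-x_0/2}}.$$
Since $v_n\le\gamma^lv_{n+l}$ and $v_l\to0$, the variable $S=\sup_nv_n\mathcal Z_n$ is a.s. finite.

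If $l$ is so large that $x=S/(\gamma')^l<1$, then (5.1) yields for all $n$
$$(1-\varepsilon(x))\,v_{n+l}\mathcal Z_n\le-\log\Pi_n^{(l)}\le\frac{v_{n+l}\mathcal Z_n}{1-x}.$$
The middle term converges a.s. as $n\to\infty$, and $v_{n+l}/v_n\to\gamma^{-l}$. Therefore
$$(1-x)(1-\varepsilon(x))\limsup_n v_n\mathcal Z_n\le\liminf_n v_n\mathcal Z_n.$$
Letting $l\to\infty$ shows that $v_n\mathcal Z_n$ converges a.s. to a finite limit $W^*$.

Since $1-\Pi_n^{(0)}\le\min(1,v_n\mathcal Z_n)$, we have $\mathbb E\min(1,W^*)\ge\delta$. By Theorem 2.1, $W^*>0$ a.s. on $\mathsf{Surv}$. Take $c_n=1/v_n$. ∎

**Proof of Theorem 2.3.** Let $\mu_{\mathsf v}=\mathbb E(Z_{\mathsf v}\mid\mathbb T)$, and discard the cells with $\mu_{\mathsf v}=0$. The positions $S_{\mathsf v}=\log(\gamma^{|\mathsf v|}/\mu_{\mathsf v})$ form a branching random walk, which is supercritical by (1.1). Put
$$\overline W_n=\sum_{|\mathsf v|=n}e^{-S_{\mathsf v}},\qquad\widetilde X=\sum_{|\mathsf v|=1}S_{\mathsf v}^+e^{-S_{\mathsf v}}.$$
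Then $\mathbb E\overline W_1=1$ and $\mathbb E\sum_{|\mathsf v|=1}S_{\mathsf v}e^{-S_{\mathsf v}}=0$.

In this situation, [1, Theorem 1.1] states that $\sqrt n\,\overline W_n$ converges in probability to a finite $\overline W$, positive on survival of the walk, provided that
$$\sum_{|\mathsf v|=1}S_{\mathsf v}^2e^{-S_{\mathsf v}},\qquad\overline W_1(\log^+\overline W_1)^2,\qquad\widetilde X\log^+\widetilde X$$
are integrable. The first two are integrable because $\nu<\infty$ and, by Jensen's inequality, $\mathbb EA(\log^+A)^2<\infty$. For the third, split the sum at $e^{-S_{\mathsf v}}=N^{-2}$ to get $\widetilde X\le2A\log^+N+1$. Treating $N\le A^2$ and $N>A^2$ separately then gives
$$\widetilde X\log^+\widetilde X\le C\big(1+N+A(\log^+A)^2\big).$$

Put $\zeta_{\mathsf v}=Z_{\mathsf v}/\mu_{\mathsf v}$ and $W_{n,k}=\sum_{|\mathsf v|=n}e^{-S_{\mathsf v}}\zeta_{\mathsf v|k}$, so that $W_{n,n}=W_n$. Apply the cited theorem to the subtrees rooted in generation $k$. It follows that $\sqrt n\,W_{n,k}$ converges in probability to some $W_k^*$ with $\mathbb E(W_k^*\mid\mathbb T)=\overline W$.

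Let $|\mathsf v|=i$ and let $\mathsf vj$ be a daughter of $\mathsf v$. Given $\mathbb T$, the variable $\mu_{\mathsf v}(\zeta_{\mathsf vj}-\zeta_{\mathsf v})$ is a sum of $Z_{\mathsf v}$ independent copies of $Y-1$, where $Y$ is the relevant offspring number divided by its mean. Truncating $Y$ at $\gamma^{i/4}$ leaves a part of $\zeta_{\mathsf vj}-\zeta_{\mathsf v}$ with conditional variance at most $\gamma^{i/4}/\mu_{\mathsf v}$. Using the trivial bound $2$ when $\mu_{\mathsf v}<\gamma^{i/2}$, we obtain
$$\mathbb E\big(|\zeta_{\mathsf vj}-\zeta_{\mathsf v}|\,\big|\,\mathbb T\big)\le\gamma^{-i/8}+2\cdot\mathbf 1_{\{S_{\mathsf v}>\frac i2\log\gamma\}}+2\,\mathbb E\big(Y\mathbf 1_{\{Y>\gamma^{i/4}\}}\,\big|\,\mathbb T\big).$$

Let $S_0=0$, and let $(S_i-S_{i-1},\widehat Y_i)$, $i\ge1$, be iid with
$$\mathbb Ef(S_1,\widehat Y_1)=\frac1\gamma\,\mathbb E\sum_{j\le N}X^{(j,N)}f\Big(\log\frac\gamma{\mu_{j,N}},\frac{X^{(j,N)}}{\mu_{j,N}}\Big).$$
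Then $S_1$ is centered with finite variance, $\mathbb Ee^{S_1}\le\nu/\gamma$, and $\mathbb E(\log^+\widehat Y_1)^2<\infty$. In particular $\mathbb P(S_i>\frac i2\log\gamma)$ decays exponentially.

Fix $y>0$. The event $\Omega_y=\{\inf_{\mathsf v}S_{\mathsf v}\ge-y\}$ has probability at least $1-e^{-y}$ by Doob's inequality. Let $\tau=\inf\{i:S_i<-y\}$ and
$$J_i=\gamma^{-i/8}+2\cdot\mathbf 1_{\{S_i>\frac i2\log\gamma\}}+2\cdot\mathbf 1_{\{\widehat Y_{i+1}>\gamma^{i/4}\}}.$$
The many-to-one formula gives
$$\mathbb E\big[|W_n-W_{n,k}|;\Omega_y\big]\le\sum_{i=k}^{n-1}\mathbb E[J_i;\tau>n].$$

We use two random walk estimates, which follow from [1, Lemmas 2.2 and 2.3]:
$$\mathbb P\big(\min_{i\le n}S_i\ge-x\big)\le\frac{C(1+x)}{\sqrt{n+1}}\quad(x\ge0),\qquad\sup_i\mathbb E[|S_i|;\tau>i]<\infty.$$
For $i\le n/2$, apply the first estimate after time $i+1$. This bounds $\sqrt n\,\mathbb E[J_i;\tau>n]$ by $C_y\mathbb E[J_i(1+|S_{i+1}|);\tau>i]$. For $i>n/2$, bound it by $\sqrt{2i}\,\mathbb E[J_i;\tau>i]$. The pair with index $i+1$ is independent of the past, so both bounds are at most $C_y\phi_i$, where for some $c>0$
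$$\phi_i=e^{-ci}+\mathbb E\big[1+|S_1|;\widehat Y_1>\gamma^{i/4}\big].$$
By the Cauchy–Schwarz inequality, $\sum_i\phi_i<\infty$. Thus
$$\lim_{k\to\infty}\ \sup_{n\ge k}\ \sqrt n\,\mathbb E\big[|W_n-W_{n,k}|;\Omega_y\big]=0.$$

It follows that $\sqrt n\,W_n$ is Cauchy in probability. Call its limit $W^*$. By Fatou's lemma, $\mathbb E[|W^*-W_k^*|;\Omega_y]\to0$. For large $y$ we have $\mathbb E[W_k^*;\Omega_y]=\mathbb E[\overline W;\Omega_y]>0$, independently of $k$. Hence $\mathbb P(W^*>0)>0$, and Theorem 2.1 completes the proof. ∎

**Proof of Theorem 2.4.** Put $Q_n=\mathcal Z_{n+1}/\mathcal Z_n$, with $0/0=0$. By Theorem 2.1 the limit of $\mathcal Z_n/c_n$ is positive on $\mathsf{Surv}$. So $Q_nc_n/c_{n+1}\to1$ in $\mathbb P^*$-probability.

Given $\mathcal F_n$ and on $\{\mathcal Z_n>0\}$, the variable $Q_n$ is an average of copies of $\mathcal Z_1$. Hence $(Q_n)$ is uniformly integrable and $\mathbb E(Q_n\mid\mathsf{Surv})\to\gamma$. Every limit point of $c_{n+1}/c_n$ in $[0,\infty]$ must therefore equal $\gamma$. In particular $\mathcal Z_n^{1/n}\to\gamma$ in $\mathbb P^*$-probability.

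The convex function $h(\theta)=\mathbb E\sum_{j\le N}(\mu_{j,N}/\gamma)^\theta$ is finite on $(0,1]$, equals $1$ at $\theta=1$, and has left derivative $\chi$ there. If $\chi>0$, then $h(\theta)<1$ for some $\theta\in(0,1)$. Subadditivity and Jensen's inequality give $\mathbb EW_n^\theta\le h(\theta)^n$. So $W_n$ decays exponentially, which contradicts $\mathcal Z_n^{1/n}\to\gamma$. ∎

**Proof of Theorem 2.5.** Take the process of Section 4 with $m$ as in Corollary 4.4. Suppose that $\mathcal Z_n/c_n$ converges in law to a finite $W^*$ which is not a.s. zero. By Theorem 2.1, all limit points $t$ of $s_nc_n$ lie in $(0,\infty)$. Each solves $\mathbb Ee^{-tW^*}=1/2$, so there is only one. Thus $s_n\mathcal Z_n$ converges in law. By Lemma 4.5, so does $s_n\mathcal Z_{n-2m}$. This contradicts Corollary 4.4. ∎

## Glossary

| Symbol | Meaning |
|---|---|
| $\mathbb T$, $N$, $\nu$ | cell tree, number of daughters of a cell, its mean |
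| $X^{(j,k)}$, $\mu_{j,k}$ | offspring of one parasite sent to daughter $j$ of $k$, its mean |
| $\mathcal Z_n$, $\mathcal T_n^*$ | numbers of parasites and of contaminated cells |
| $\gamma$, $W_n$ | $\mathbb E\mathcal Z_1$ and $\gamma^{-n}\mathcal Z_n$ |
| $A$, $\chi$ | $\mathbb E(\mathcal Z_1\mid N)$ and the drift parameter |
| $U_n$, $g_n$, $D_k$ | transforms used in Section 4, their rescalings, and the oscillating quantity |
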